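# When the Graves–Lai regret bound can be attained: a characterization using e-processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a stochastic bandit problem, every consistent policy has regret asymptotically at least $c(M)\log T$, where $c$ is the constant of Lai and Robbins, Burnetas and Katehakis, and Graves and Lai. We determine when a single policy meets this bound on a whole class of models. For classes that are countable unions of total-variation compact sets with continuous arm values, this is possible if and only if $c$ is of Baire class one. We also describe all attainable regret profiles. The sufficiency part needs only weak compactness, and allows ties, discontinuous allocations and unbounded likelihood ratios. It covers all semialgebraic Gaussian and Bernoulli bandits and all closed, convex, uniformly integrable reward families. The bound is unattainable for a compact class of two-armed Bernoulli bandits, and also for a compact unstructured class with bounded rewards. Our policy uses an e-process as its budget for exploitation.

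## 1 Introduction

Lai and Robbins [16] identified the cost of learning in a multi-armed bandit. Their lower bound was extended to general reward families by Burnetas and Katehakis [5], and to models with dependent arms by Agrawal, Teneketzis and Anantharam [1] and Graves and Lai [14]. Informally, it says that

> a policy with subpolynomial regret in every model of a class has regret at least $(c(M)-o(1))\log T$ in each model $M$.

Here $c(M)$ is the cheapest cost of the information needed to rule out the models that could be confused with $M$.

A policy that meets this bound in every model is called asymptotically optimal. Such policies have been constructed one setting at a time. For unstructured bandits these settings include exponential families [16], bounded rewards [15], and moment constraints [2, 3]. For structured bandits they include finite classes [1], regular parametric classes [14, 8], linear models [17], and convex structures [22]. The most general results we know are those of Dong and Ma [10] and Wagenmaker and Foster [23]. The general theorems impose regularity conditions, such as a unique optimal arm, continuity of the optimal allocation, or uniform control of likelihood ratios. To our knowledge, it has remained open whether such conditions can be dropped, and what the exact condition for attainability is.

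**Our contributions.** The lower bound compares $M$ with one alternative at a time, whereas a policy must handle whole families at once. Ruf, Larsson, Koolen and Ramdas [20] studied the same distinction in their composite version of Ville's theorem. We borrow two ideas from them.

1. Stopping times that are unlikely uniformly over a family can be added up, as indicators, to form an e-process. We use such a sum as the number of times an arm may be exploited.
2. As their truncated Cauchy example shows, a uniform guarantee extends to limits of the laws in the family. We apply this to regret guarantees.

These two ideas give matching upper and lower bounds. For the classes specified in Section 2, we prove that

> an asymptotically optimal policy exists if and only if $M\mapsto c(M)$ is of Baire class one.

The paper contains the following results:

- A description of all attainable logarithmic regret profiles (Theorem 3.1), which yields the criterion above (Corollary 3.2).
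- Compact classes, both structured and unstructured, that have no asymptotically optimal policy (Section 4.1).
- Asymptotically optimal policies for all o-minimal parametric classes and all closed, convex, uniformly integrable reward families (Section 4.2).

Some ingredients are classical. Estimating a model and then testing the estimate goes back to Chernoff [7], and is used in [1, 14, 10]. Identification by the first compatible closed set is due to Cover [6] and Dembo and Peres [9], whose work on testing also uses $F_\sigma$ sets and Baire category; see [4] for recent developments. Ram and Ramdas [18] combine compactness with lower semicontinuity of relative entropy to build power-one tests, and Lemma 3.3 is in the same spirit. Ramdas [19] characterizes when such tests exist for i.i.d. data. These testing results concern a fixed stream of observations and do not address regret.

## 2 The Graves–Lai constant

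Let $A$ be a set of $K<\infty$ arms and let $\mathcal Y$ be a Polish space. A *model* is a tuple $M=(M_a)_{a\in A}$ of probability measures on $\mathcal Y$. Pulling arm $a$ produces an observation with law $M_a$, independently of the past.

Each arm has a real *value* $m_a(M)$, which depends on $M$ only through $M_a$. Usually this is a mean reward, but any functional is allowed. Write
$$m^*(M)=\max_a m_a(M),\qquad \Delta_a(M)=m^*(M)-m_a(M),\qquad A^*(M)=\{a:\Delta_a(M)=0\}.$$

A *policy* $\pi$ chooses arms by a measurable, possibly randomized, rule that does not depend on the horizon. If $N_a(T)$ counts the pulls of $a$ up to time $T$, its regret and its *profile* are
$$R_T(M)=\sum_a\Delta_a(M)\,\mathbb E_M[N_a(T)],\qquad r_\pi(M)=\limsup_{T\to\infty}\frac{R_T(M)}{\log T}.$$
Fix a class $\mathcal M$ of models. A policy is *consistent* if $R_T(M)=o(T^\alpha)$ for all $\alpha>0$ and all $M\in\mathcal M$.

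The models that can be confused with $M$ are
$$B(M)=\{M'\in\mathcal M:\ M'_a=M_a\text{ for all }a\in A^*(M),\ \ m^*(M')>m^*(M)\}.$$
For $\eta\in[0,\infty)^A$, put $I_\eta(M,M')=\sum_a\eta_a\,\mathrm{KL}(M_a\|M_a')$, where $0\cdot\infty=0$. The *Graves–Lai constant* is
$$c(M)=\inf\Big\{\sum_a\eta_a\Delta_a(M):\ I_\eta(M,M')\ge1\text{ for all }M'\in B(M)\Big\}\in[0,\infty].$$

In the *unstructured* case $\mathcal M=\mathcal D^A$, where all arms use the same value functional $m$, the constraints decouple. One obtains the Burnetas–Katehakis constant
$$c(M)=\sum_{a\notin A^*(M)}\frac{\Delta_a(M)}{K_{\inf}(M_a,m^*(M))},\qquad K_{\inf}(Q,u)=\inf\{\mathrm{KL}(Q\|P):P\in\mathcal D,\ m(P)>u\}. \tag{2.1}$$

### 2.1 The lower bound

The following result is known [14]. We include the change-of-measure proof, in the form of [13], to show that it needs no regularity.

**Proposition 2.1.** *Every consistent policy satisfies $\liminf_T R_T(M)/\log T\ge c(M)$ for all $M\in\mathcal M$.*

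*Proof.* Suppose the limit inferior is a finite number $r$. Along a subsequence attaining it, we may assume that $\mathbb E_M[N_a(T)]/\log T\to\eta_a$ for each $a\notin A^*(M)$. Set $\eta_a=0$ on $A^*(M)$. Then $\sum_a\eta_a\Delta_a(M)=r$.

Take $M'\in B(M)$ and let $G=\{\sum_{a\in A^*(M)}N_a(T)\ge T/2\}$. All arms in $A^*(M)$ are suboptimal under $M'$. Consistency therefore gives $\mathbb P_M(G)\to1$ and $\mathbb P_{M'}(G)\le T^{-1+o(1)}$. By the chain rule and data processing,
$$\sum_a\mathbb E_M[N_a(T)]\,\mathrm{KL}(M_a\|M'_a)\ \ge\ \mathbb P_M(G)\log\frac1{\mathbb P_{M'}(G)}-\log2 .$$
If all the divergences are finite, it follows that $I_\eta(M,M')\ge1$. If one is infinite, then $I_{\eta+\varepsilon\mathbf 1}(M,M')=\infty$ for every $\varepsilon>0$. Hence $\eta+\varepsilon\mathbf 1$ is feasible, and letting $\varepsilon\downarrow0$ gives $c(M)\le r$. ∎

### 2.2 Countable unions of compact classes

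We give the set of models the topology of weak convergence in each coordinate, and consider two conditions.

**(W)** $\mathcal M$ is the union of an increasing sequence of compact sets $\mathcal K_j$, on each of which the values $m_a$ are continuous.

**(V)** Condition (W) holds with sets $\mathcal K_j$ that are compact in total variation.

On a set that is compact in total variation, the two topologies agree. By Scheffé's lemma, (V) holds for any family whose densities and values depend continuously on a parameter in a $\sigma$-compact space. For mean rewards, (W) holds whenever $\mathcal M$ is a countable union of weakly closed, uniformly integrable classes. Below, "closed" and "$F_\sigma$" are understood relative to $\mathcal M$.

Choose continuous functions $h_l:\mathcal Y\to[0,1]$ such that
$$d(P,Q)=\sum_{l\ge1}2^{-l}|P(h_l)-Q(h_l)|$$
metrizes weak convergence, and put $d(M,M')=\max_a d(M_a,M'_a)$.

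Let $\widehat P_n$ be the empirical measure of $n$ independent draws from $P$. Then $\mathbb E[d(\widehat P_n,P)]\le1/(2\sqrt n)$, and changing one draw changes $d(\widehat P_n,P)$ by at most $1/n$. McDiarmid's inequality gives
$$\mathbb P\big(d(\widehat P_n,P)>\delta\big)\le e^{-n\delta^2/2}\qquad\text{for }n\ge\delta^{-2}. \tag{2.2}$$

We also use the Donsker–Varadhan formula [12, Lemma 1.4.3],
$$\mathrm{KL}(P\|Q)=\sup_{g\in C_b(\mathcal Y)}\big\{P(g)-\log Q(e^g)\big\}. \tag{2.3}$$
In particular, relative entropy is jointly lower semicontinuous.

## 3 A characterization of attainable regret

### 3.1 Statement and proof of the converse

For a sequence $\mathbf F=(F_l)_{l\ge1}$ of closed subsets of $\mathcal M$, define
$$c_{\mathbf F}(M)=\inf\Big\{\sup_{F_l}c:\ l\ge1,\ M\in F_l\Big\},\qquad\inf\emptyset=\infty .$$
Thus $c_{\mathbf F}\ge c$. A model is charged the worst-case constant of the most favorable listed set that contains it.

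**Theorem 3.1.**

1. *Assume (W). For every $\mathbf F$ there is a policy $\pi$ such that, for all $M\in\mathcal M$, one has $R_T(M)=O((\log T)^{3/2})$ and $r_\pi(M)\le c_{\mathbf F}(M)$.*
2. *Assume (V). For every consistent policy $\pi$ there is an $\mathbf F$ such that $c_{\mathbf F}\le r_\pi$.*

Under (V), the functions $c_{\mathbf F}$ therefore describe all attainable upper bounds on the profile. Part 1 is proved in Sections 3.2 and 3.3.

*Proof of part 2.* A coupling of the observations shows that
$$|\mathbb E_M[N_a(T)]-\mathbb E_{M'}[N_a(T)]|\le T^2\max_{a'}\|M_{a'}-M'_{a'}\|_{\mathrm{TV}}.$$
Hence $R_T$ is continuous on each $\mathcal K_j$. For $j\ge1$, $n\ge2$ and rational $r>0$, the set
$$F_{j,n,r}=\{M\in\mathcal K_j:\ R_T(M)\le r\log T\text{ for all }T\ge n\} \tag{3.1}$$
is therefore compact. Proposition 2.1 shows that $c\le r$ on this set. If $r_\pi(M)<r$, then $M\in F_{j,n,r}$ for some $j$ and $n$. So any enumeration $\mathbf F$ of these sets satisfies $c_{\mathbf F}\le r_\pi$. ∎

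A function into $[0,\infty]$ is of *Baire class one* if the preimage of every open set is $F_\sigma$. Semicontinuous functions have this property, and so do pointwise limits of continuous functions.

**Corollary 3.2.** *Under (V), the following are equivalent:*

- *(a) some consistent policy satisfies $R_T(M)/\log T\to c(M)$ for every $M\in\mathcal M$;*
- *(b) $c$ is of Baire class one;*
- *(c) the set $\{c<r\}$ is $F_\sigma$ for every $r>0$.*

*The implications (b) ⇒ (c) ⇒ (a) hold under (W).*

*Proof.* Under (V) and (a), the restriction of $c$ to each $\mathcal K_j$ is the pointwise limit of the continuous functions $R_T/\log T$. This gives (b), and (b) implies (c).

Given (c), write each $\{c<r\}$, for rational $r$, as a countable union of closed sets, and let $\mathbf F$ list all these sets. Then $c_{\mathbf F}=c$. Theorem 3.1(1) and Proposition 2.1 give (a). ∎

### 3.2 A finite-sample certificate

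Assume (W). For an arm $b$, define the compact sets
$$\mathcal H_{j,b}=\{M'\in\mathcal K_j:\ \Delta_b(M')\ge1/j\}.$$
They increase with $j$, and their union is the set of models in which $b$ is suboptimal. The next lemma gives evidence against all of $\mathcal H_{j,b}$ at nearly the Graves–Lai cost.

**Lemma 3.3.** *Let $j\ge1$, $M^\circ\in\mathcal M$ and $b\in A^*(M^\circ)$. There are $\eta\in[0,\infty)^A$ and $\rho\in(0,1/j]$ with the following properties.*

1. *$\sum_a\eta_a\Delta_a(M^\circ)\le c(M^\circ)+1/j$.*
2. *Let $k\ge1$, and let $\widehat M$ be the tuple of empirical measures obtained from $n_a\ge\max(1,k\eta_a)$ pulls of each arm $a$. Then*
$$\sup_{M'\in\mathcal H_{j,b}}\mathbb P_{M'}\big(d(\widehat M,M^\circ)\le\rho\big)\le e^{-k}.$$

*Proof.* Write $\mathcal H=\mathcal H_{j,b}$.

*Step 1: the allocation.* Suppose first that $c(M^\circ)<\infty$. Take a nearly optimal feasible vector and multiply it by a factor slightly larger than one. This gives a vector $\eta'$ that satisfies property 1 and has $I_{\eta'}(M^\circ,\cdot)>1$ on $B(M^\circ)$. Let $\eta^L$ be obtained from $\eta'$ by setting all coordinates in $A^*(M^\circ)$ equal to $L$. This changes neither the cost nor the information on $B(M^\circ)$.

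Consider the relatively open sets
$$U_L=\{M'\in\mathcal H:\ I_{\eta^L}(M^\circ,M')>1\},$$
which increase with $L$. If $M'\in\mathcal H$ differs from $M^\circ$ on an arm of $A^*(M^\circ)$, then $M'\in U_L$ for large $L$. Otherwise $m^*(M')>m_b(M')=m^*(M^\circ)$, so $M'\in B(M^\circ)$ and $M'$ belongs to every $U_L$. By compactness, $U_L=\mathcal H$ for some $L$. Take $\eta=\eta^L$.

If $c(M^\circ)=\infty$, use $\eta^L=(L,\dots,L)$ instead. The same argument applies because $M^\circ\notin\mathcal H$.

*Step 2: the radius.* Fix $M'\in\mathcal H$. By (2.3), there are $g_a\in C_b(\mathcal Y)$ such that the continuous functions $\psi_a(P,Q)=P(g_a)-\log Q(e^{g_a})$ satisfy
$$\sum_a\eta_a\psi_a(M_a^\circ,M_a')>1.$$
Replace $g_a$ by zero whenever $\psi_a(M^\circ_a,M_a')\le0$; the inequality is preserved. By continuity, there are a neighborhood $V$ of $M'$ and a radius $\rho'>0$ such that
$$\psi_a(N_a,M''_a)\ge0\ \text{ for all }a,\qquad\sum_a\eta_a\psi_a(N_a,M''_a)\ge1,$$
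whenever $M''\in V$ and $d(N,M^\circ)\le\rho'$.

Under $M''\in V$, the random variable $\exp\big(\sum_a n_a\psi_a(\widehat M_a,M_a'')\big)$ has mean one. On the event $\{d(\widehat M,M^\circ)\le\rho'\}$ it is at least $e^k$. Markov's inequality bounds the probability of this event by $e^{-k}$. Finally, cover $\mathcal H$ by finitely many such neighborhoods, and let $\rho$ be the minimum of $1/j$ and the corresponding radii. ∎

### 3.3 A policy that spends an e-process

*Proof of Theorem 3.1(1).* Fix an ordering of the arms, and let $b(M)$ be the first element of $A^*(M)$. A *plan of stage $j$* is a tuple $(M^\circ,b,\eta,\rho)$ given by Lemma 3.3 with $b=b(M^\circ)$. Its *center* is $M^\circ$ and its *price* is $\sum_a\eta_a\Delta_a(M^\circ)$.

*Step 1: finite lists of plans.* Let $C_1,C_2,\dots$ enumerate, with repetitions allowed, the nonempty sets of the form
$$\{M\in\mathcal K_n:\ \Delta_a(M)=0\text{ for }a\in S,\ \ \Delta_a(M)\ge1/n\text{ for }a\notin S\},$$
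where $n\ge1$ and $S\subseteq A$. These sets are compact and cover $\mathcal M$. On each of them the gaps are continuous and $A^*$ is constant.

Put $F_0=\mathcal M$. For $1\le i\le j$ and $0\le l\le j$, choose finitely many plans of stage $j$, centered in $C_i\cap F_l$, whose open balls of radius $\rho/4$ around $M^\circ$ cover $C_i\cap F_l$. Let $\Pi_{j,i}$ collect these plans over all $l$.

Among all the plans chosen at stage $j$, let $\delta_j$ be the smallest value of $\rho/4$, and let $\Lambda_j$ be the largest coordinate of any $\eta$. Choose a nondecreasing sequence $j(k)\to\infty$ that grows so slowly that
$$\delta_{j(k)}\ge k^{-1/8},\qquad\Lambda_{j(k)}\le k\qquad\text{for all large }k. \tag{3.2}$$

*Step 2: the policy.* The policy runs in blocks $k=1,2,\dots$. With $j=j(k)$, block $k$ has three parts.

- **Estimate.** Pull each arm $\lceil\sqrt k\rceil$ times, and let $\widetilde M$ be the empirical model of these pulls. Find the least $i\le j$ with $d(\widetilde M,C_i)\le\delta_j$. Among the plans in $\Pi_{j,i}$ with $d(\widetilde M,M^\circ)\le\rho/2$, select one of least price, breaking ties in a fixed way. If there is no such index or plan, end the block.
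- **Verify.** Pull each arm $a$ another $\lceil k\eta_a\rceil+\lceil\sqrt k\rceil$ times, and let $\widehat M$ be the empirical model of these new pulls. If $d(\widehat M,M^\circ)\le\rho$, say that the block *endorses* the arm $b$ of the plan. Otherwise end the block.
- **Exploit.** Let $\ell$ be the least index such that blocks $\ell,\dots,k$ all endorse $b$. Pull $b$ exactly $\lfloor k^{-3}e^{\ell+\dots+k}\rfloor$ times.

We call the first two parts *exploration*. Fix $M\in\mathcal M$. All constants and asymptotic statements below may depend on $M$.

*Step 3: exploitation has bounded regret.* For an arm $b$ and $\ell\le k$, define a stopping time $\tau_{\ell,k}$ as follows. If blocks $\ell,\dots,k$ all endorse $b$, it is the time at which block $k$ finishes verification. Otherwise it is infinite. Set
$$E^b_t=\sum_{k\ge1}\sum_{\ell\le k}k^{-3}e^{\ell+\dots+k}\,\mathbf 1_{\{\tau_{\ell,k}\le t\}}. \tag{3.3}$$
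The total number of exploitation pulls of $b$ is at most $E^b_\infty$.

Suppose $b$ is suboptimal under $M$. Then $M\in\mathcal H_{j_0,b}$ for some $j_0$. Choose $k_0$ with $j(k_0)\ge j_0$. Verification uses fresh observations. By Lemma 3.3, each block $k\ge k_0$ therefore endorses $b$ with conditional probability at most $e^{-k}$, under every model of $\mathcal H_{j_0,b}$. Successive conditioning gives
$$\sup_{M'\in\mathcal H_{j_0,b}}\mathbb P_{M'}(\tau_{\ell,k}<\infty)\le e^{k_0^2}e^{-(\ell+\dots+k)}.$$
Consequently,
$$\sup_{M'\in\mathcal H_{j_0,b}}\mathbb E_{M'}[E^b_\infty]\le e^{k_0^2}\sum_{k\ge1}k^{-2}\le2e^{k_0^2}. \tag{3.4}$$
The expected regret from all exploitation is thus finite.

*Step 4: a typical block.* Let $G_k$ be the event that every empirical measure computed in block $k$ is within $\delta_{j(k)}$ of the true law. By (2.2) and (3.2),
$$\mathbb P_M(G_k^c)\le2K\exp(-k^{1/4}/2)\qquad\text{for all large }k. \tag{3.5}$$

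Let $i^*$ be the least index with $M\in C_{i^*}$. The finitely many earlier sets have positive distance from $M$, and $\delta_j\to0$. Hence, for all large $k$, the estimation part finds $i=i^*$ on $G_k$.

Fix $l\ge0$ with $M\in F_l$, and put $r=\sup_{F_l}c$. For large $k$, some plan in $\Pi_{j,i^*}$ has its center in $F_l$ and within $\rho/4$ of $M$. On $G_k$ this plan is eligible for selection. A plan is therefore selected, and its price is at most $r+1/j$.

For the selected plan, still on $G_k$,
$$d(M,M^\circ)\le\rho/2+\delta_j\le3\rho/4,\qquad d(\widehat M,M^\circ)\le3\rho/4+\delta_j\le\rho .$$
So the block endorses $b(M^\circ)$. Since $M$ and $M^\circ$ both lie in $C_{i^*}$, this arm is $b(M)$. Taking $l=0$ shows that this conclusion holds for every $M\in\mathcal M$.

The two models have the same optimal arms, and $d(M,M^\circ)\le1/j$. Continuity of the gaps on $C_{i^*}$ gives $\Delta_a(M)\le(1+o(1))\Delta_a(M^\circ)$ for all $a$, with a deterministic $o(1)$. If $r<\infty$, the exploration regret of block $k$ on $G_k$ is therefore at most $(r+o(1))k$.

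By (3.2), the number of exploration pulls in block $k$ is $O(k^2)$ on every outcome. Let $x_k$ be the expected exploration regret of block $k$. Together with (3.5), we have shown that
$$x_k=O(k^2),\qquad\text{and}\qquad x_k\le(r+o(1))k\ \text{ if }r<\infty. \tag{3.6}$$

*Step 5: the number of blocks.* Fix $\varepsilon\in(0,1)$ and let $H_k=\bigcap_{\varepsilon k\le n\le k}G_n$. By (3.5), $\mathbb P_M(H_k^c)$ decays faster than any power of $k$.

For large $k$, on $H_k$, all blocks from $\lceil\varepsilon k\rceil$ to $k$ endorse $b(M)$. Their indices sum to at least $(1-\varepsilon^2)k^2/2$. For large $k$, block $k$ then lasts at least $\exp((1-\varepsilon)k^2/2)$ rounds.

Put $\kappa=\big\lceil\sqrt{2\log T/(1-\varepsilon)}\,\big\rceil$. If $T$ is large and $k\ge\kappa$, then block $k+1$ can begin by time $T$ only on $H_k^c$. Using Step 3, we obtain
$$R_T(M)\le O(1)+\sum_{k\le\kappa}x_k+\sum_{k\ge\kappa}O(k^2)\,\mathbb P_M(H_k^c)=\sum_{k\le\kappa}x_k+O(1).$$

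The first bound in (3.6) gives $R_T(M)=O(\kappa^3)=O((\log T)^{3/2})$. The second gives $r_\pi(M)\le r/(1-\varepsilon)$. Let $\varepsilon\downarrow0$ and minimize over the sets $F_l$ that contain $M$. ∎

**Remark 3.4 (The role of the e-process).** An e-process for a family of laws is a nonnegative adapted process whose expectation is at most one at every stopping time, under every law in the family. By (3.4), the increasing process $E^b/(2e^{k_0^2})$ is an e-process for $\mathcal H_{j_0,b}$. It is a weighted version of the sum of indicators used in [20]. In the language of that paper, the event that $b$ is exploited infinitely often has inverse capital measure zero for each family $\mathcal H_{j,b}$.

**Remark 3.5 (Optimality at selected models).** Under (W), taking singletons for the sets $F_l$ shows that $c$ can be attained on any prescribed countable set of models. Thus $c$ is always the infimum of the profiles of consistent policies.

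Under (V), if $c$ is not of Baire class one, then every consistent policy can be strictly improved. To do so, take its sequence $\mathbf F$ from Theorem 3.1(2), and add a singleton at which its profile exceeds $c$.

**Remark 3.6 (Optimality almost everywhere).** Under (W), for every Borel prior on $\mathcal M$, some consistent policy attains $c$ almost everywhere. Indeed, it suffices to use rational $\eta$ in the definition of $c$. Hence $\{c<r\}$ is a countable union of complements of analytic sets, and is universally measurable. It therefore contains a countable union of compact sets with the same prior mass. Let $\mathbf F$ list these compact sets for all rational $r$.

## 4 Attainability in particular classes

### 4.1 Counterexamples to universal attainability

The examples rest on the following consequence of the converse.

**Lemma 4.1.** *Assume (V). Let $x\mapsto M^x$ be a continuous map from a complete metric space into $\mathcal M$. Suppose that $c(M^x)\ge\gamma$ for a dense set of $x$. Then every consistent policy has $r_\pi(M^x)\ge\gamma$ for a comeager set of $x$.*

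*Proof.* Take $\mathbf F$ from Theorem 3.1(2). If $\sup_{F_l}c<\gamma$, then $\{x:M^x\in F_l\}$ is closed and misses a dense set, so it is nowhere dense. These countably many sets cover $\{x:r_\pi(M^x)<\gamma\}$. ∎

Throughout, values are mean rewards. Let $J=[1/2,2/3]$, and let $q_1,q_2,\dots$ enumerate its rational points.

**Example 4.2 (Two Bernoulli arms).** Identify a model with its pair of means, and take
$$\mathcal M=\{(\theta,\tfrac14):\theta\in J\}\ \cup\ \{(\theta,\theta):\theta\in J\}\ \cup\ \{(q_n,\,q_n+\tfrac1{n+3}):n\ge1\}.$$
This class is compact. If $\theta$ is irrational, then $B(\theta,1/4)$ is empty and $c(\theta,1/4)=0$. At the rational points, writing $\mathrm{kl}$ for the Bernoulli divergence,
$$c(q_n,\tfrac14)=\frac{q_n-1/4}{\mathrm{kl}(1/4,\ q_n+1/(n+3))}\ \ge\ \gamma:=\frac1{4\,\mathrm{kl}(1/4,11/12)}>0 .$$
By Lemma 4.1, every consistent policy has profile at least $\gamma$ on a comeager set of irrational $\theta$, where the lower bound is zero.

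**Example 4.3 (An unstructured class).** Choose distinct points $z_{n,i}\in[0,1/4]$, for $n\ge1$ and $i\in\{0,1\}$. For $x\in\{0,1\}^{\mathbb N}$, let
$$Q_x=\sum_{n\ge1}2^{-n}\delta_{z_{n,x_n}}.$$
For $u\in[1/2,3/4]$, let $P_{x,u}=(1-t)Q_x+t\delta_1$, where $t\in(0,3/4]$ is chosen so that the mean is $u$. Fix a dense sequence $(x^l)$ in $\{0,1\}^{\mathbb N}$, and put
$$\mathcal D=\{Q_x\}_x\ \cup\ \{P_{x,1/2}\}_x\ \cup\ \{P_{x^l,\,1/2+1/(l+3)}\}_{l\ge1}.$$
This family of laws on $[0,1]$ is compact in total variation.

In $\mathcal M=\mathcal D^2$, consider $M^x=(P_{x^1,1/2},Q_x)$. The divergence $\mathrm{KL}(Q_x\|P_{y,u})$ is infinite for $y\ne x$, and at most $\log4$ for $y=x$. By (2.1), $c(M^x)\ge1/(4\log4)$ on the dense sequence, and $c(M^x)=0$ elsewhere. Lemma 4.1 shows that no consistent policy attains the Burnetas–Katehakis bound on $\mathcal D^2$.

**Example 4.4 (A finite constant without logarithmic regret).** Let $\mathcal M$ consist of the models $M^\theta=(\mathrm{Ber}(\theta),\delta_0)$ for $\theta\in J$, together with
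$$\Big(\mathrm{Ber}(q_n),\ \tfrac n{n+1}\delta_0+\tfrac1{n+1}\delta_{n+1}\Big),\qquad n\ge1.$$
This class satisfies (V), and every model has a unique optimal arm. The constant $c$ vanishes except at the models $M^{q_n}$, where
$$c(M^{q_n})=\frac{q_n}{\log(1+1/n)}\in[n/2,\infty).$$
Apply Lemma 4.1 with $\gamma=1,2,\dots$. Every consistent policy has $r_\pi(M^\theta)=\infty$ for a comeager set of $\theta$, although $c$ is finite everywhere.

### 4.2 Definable classes and convex reward families

We use two facts about o-minimal expansions of the real field [11]. Sets and functions defined by first-order formulas from definable ones are definable. Also, a definable set is a finite union of locally closed cells, on each of which given definable functions are continuous. The real field with the exponential function is o-minimal [24].

**Corollary 4.5.** *Let $\mathcal M=\{M^\theta:\theta\in\Theta\}$, where $\Theta\subseteq\mathbb R^p$ and $\theta\mapsto M^\theta$ is continuous. Suppose that $\Theta$, the values $m_a(M^\theta)$, and the divergences $\mathrm{KL}(M_a^\theta\|M_a^{\theta'})$ are definable in an o-minimal expansion of the real field. Then an asymptotically optimal policy exists.*

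*Proof.* Locally closed subsets of $\mathbb R^p$ are $\sigma$-compact. Hence $\Theta$ is a countable union of compact sets on which the values are continuous, and their images give (W). Two laws are equal exactly when their divergence vanishes. So $\{\theta:c(M^\theta)<r\}$ is definable, and therefore $\sigma$-compact. Its image $\{c<r\}$ is $\sigma$-compact as well, and Corollary 3.2 applies. ∎

This covers Gaussian, Bernoulli and Poisson bandits with any semialgebraic structure, including linear, Lipschitz, unimodal, sparse and low-rank structures. It also covers finite episodic Markov decision processes with rewards in a fixed finite set. There the arms are the deterministic policies and the observations are trajectories. In each case the bound is attained at every model, including those with several optimal arms.

**Corollary 4.6.** *Let $\mathcal D$ be a weakly closed, convex and uniformly integrable family of laws on $\mathbb R$. Then some consistent policy attains the Burnetas–Katehakis bound on all of $\mathcal D^A$.*

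*Proof.* The family $\mathcal D$ is compact and the mean $m$ is continuous on it, so (W) holds. Let $\bar P\in\mathcal D$ have the largest mean $\bar m$.

Suppose $u<\bar m$ and $m(P)\ge u$. The mixture $P_\varepsilon=(1-\varepsilon)P+\varepsilon\bar P$ has mean greater than $u$, and $\mathrm{KL}(Q\|P_\varepsilon)\le\mathrm{KL}(Q\|P)-\log(1-\varepsilon)$. Hence
$$K_{\inf}(Q,u)=\min\{\mathrm{KL}(Q\|P):P\in\mathcal D,\ m(P)\ge u\},\qquad u<\bar m .$$
By compactness and joint lower semicontinuity of relative entropy, this function is lower semicontinuous in $(Q,u)$.

Let $C_i$ be one of the compact sets from Section 3.3. By (2.1), $c$ is upper semicontinuous on $C_i\cap\{m^*<\bar m\}$, and it vanishes on $C_i\cap\{m^*=\bar m\}$. Thus $\{c<r\}$ is $F_\sigma$, and Corollary 3.2 applies. ∎

### 4.3 Classes that are not countable unions of compact sets

For finite profiles, arbitrary subclasses reduce to the case already treated. In this subsection, $c^{\mathcal N}$ denotes the constant computed in the class $\mathcal N$.

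**Theorem 4.7.** *Let $\mathcal M$ be any subset of a class $\mathcal U$ that satisfies (V), and let $f:\mathcal M\to[0,\infty)$. There is a policy with $r_\pi\le f$ on $\mathcal M$ if and only if there are a $\sigma$-compact class $\mathcal N$, with $\mathcal M\subseteq\mathcal N\subseteq\mathcal U$, and a sequence $\mathbf F$ of closed subsets of $\mathcal N$ such that $c^{\mathcal N}_{\mathbf F}\le f$ on $\mathcal M$.*

*Proof.* Such a class $\mathcal N$ satisfies (V), so sufficiency follows from Theorem 3.1(1).

For necessity, form the compact sets (3.1) inside $\mathcal U$, and let $\mathcal N$ be their union. Since $f$ is finite, $\mathcal N$ contains $\mathcal M$. The policy has logarithmic regret on $\mathcal N$, so it is consistent there. Proposition 2.1, applied to $\mathcal N$, gives $c^{\mathcal N}\le r$ on $F_{j,n,r}$. These sets therefore form the required sequence $\mathbf F$. ∎

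With finitely many possible observations and mean rewards, this theorem applies to every class of models. The next example shows that the enlargement to $\mathcal N$ cannot be omitted.

**Example 4.8.** Take the Bernoulli models $(q,1/4)$ for rational $q\in J$, and $(\theta,3/4)$ for irrational $\theta\in J$. No model has a confusing alternative, so $c\equiv0$.

By Baire's theorem, every $\sigma$-compact class $\mathcal N\supseteq\mathcal M$ contains $(q,3/4)$ for some rational $q\in J$. Then $c^{\mathcal N}(q,1/4)>0$. Hence no policy has regret $o(\log T)$ throughout $\mathcal M$. As in the truncated Cauchy example of [20], the obstruction is a limit law outside the original family.

## 5 Summary

For classes satisfying (V), the Graves–Lai bound is attainable exactly when its constant is of Baire class one. The attainable profiles are described by worst-case constants on countably many closed sets. The upper bound comes from using a sum of stopping-time indicators as an exploitation budget, and the converse comes from passing regret guarantees to limits. Compactness alone does not ensure attainability, even for bounded rewards and unstructured arms.

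Under the weaker condition (W), we have proved only sufficiency, because the regret of a measurable policy need not be weakly continuous in the model. The results are first-order asymptotic and concern finitely many arms. The policy is built from finite covers, and we make no claim about its computational cost or finite-time performance.
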